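\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ind}{ind}

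\begin{document}

\title[Uniform bounds for matrix coefficients]{Uniform bounds with optimal slope for matrix coefficients of reductive groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-Archimedean local field of any characteristic. We prove that cuspidal matrix coefficients of level $n$ are supported, modulo the center, in a ball of radius $cn$, where $c$ depends only on the relative root system. For an irreducible cuspidal representation of level $r$, the Cartan projection of the support lies in the convex hull of the Weyl orbit of $(2n+cr)\rho^\vee$. The term $2n\rho^\vee$ is optimal for every split simply connected group over every such field. We prove bounds of the same shape, again with the best coefficient of $n$, for the generation of irreducible representations, for the recursions of matrix coefficients, and for Bernstein's stabilization theorem.
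\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper strengthens three effective theorems of Aizenbud, Gourevitch, Kazhdan and Sayag \cite{AGKS}. We make their constants independent of the representation and of the field, and we find the best possible growth rate in each of them.

\subsection{Non-uniform effective results}
Theorems A, B and C of \cite{AGKS} concern vectors of level $n$ in a representation $\pi$, that is, vectors fixed by the $n$-th Moy--Prasad subgroup. They say that each of the following quantities is at most $c(\pi)n$.
\begin{enumerate}
\item For $\pi$ cuspidal of finite length: the radius, modulo the center, of the support of a matrix coefficient of level $n$.
\item For $\pi$ irreducible: the radius of a ball in $G$ whose translates of one fixed vector span all vectors of level $n$.
\item For $\pi$ of finite length: the index from which a matrix coefficient of level $n$, evaluated at the powers of a given dominant element, obeys the recursion dictated by the Jacquet module.
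\end{enumerate}
No control on $c(\pi)$ is given there.

\subsection{Notation}\label{ssec:not}
Let $F$ be a non-Archimedean local field with ring of integers $\cO$ and a uniformizer $\varpi$ of valuation $1$. Let $G$ be the group of $F$-points of a connected reductive group. We use the following data.
\begin{itemize}
\item $B$ is a minimal parabolic subgroup, $T<B$ is a Levi subgroup, and $A_T$ is the maximal split torus of $T$. Put $\fa=X_*(A_T)\otimes\R$. For a Levi subgroup $M\supset T$, let $A_M$ be its maximal split central torus and $\fa_M\subset\fa$ the corresponding subspace.
\item $\Phi$ is the system of non-divisible relative roots, $\Delta$ is the set of simple roots, $W$ is the Weyl group, and $\rho^\vee$ is half the sum of the positive coroots of $\Phi$. The largest height of a root of $\Phi$ is denoted by $h-1$. For irreducible $\Phi$, the integer $h$ is the Coxeter number.
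\item $\cB$ is the extended Bruhat--Tits building and $\cA$ is the apartment of $A_T$. For $x\in\cB$ and $n\in\Z_{>0}$, the stabilizer of $x$ is $G_x$ and the Moy--Prasad group is $G_{x,n}$ (\cite[Definition 13.2.1]{KP}).
\item $e_K$ is the Haar probability measure of a compact group $K$, and $e_{x,n}:=e_{G_{x,n}}$.
\end{itemize}
Define a $W$-invariant seminorm on $\fa$ by
$$\|\xi\|=\min\{t\geq 0\mid \xi\in t\Conv(W\rho^\vee)+\fa_G\}.$$
Let $d$ be the $G$-invariant function on $\cB\times\cB$ with $d(x,y)=\|y-x\|$ for $x,y\in\cA$, and put
$$D_x(R)=\{g\in G\mid d(x,gx)\leq R\}.$$
This set is compact modulo the center. For special $x$ it consists of the elements whose Cartan parameter is, modulo $\fa_G$, at most $R\rho^\vee$ in the dominance order.

Representations are smooth and complex. We write $m_{v,w}(g)=\langle gv,w\rangle$ for $v\in\pi$ and $w$ in the contragredient $\tilde\pi$. For a parabolic subgroup $P=MU$, the map to the unnormalized Jacquet module is $j:\pi\to\pi_U$, and its kernel is $\pi(U)$.

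For $r\in\Z_{>0}$, we say that $\pi$ has \emph{level at most $r$} if $\pi=\sum_{z\in\cB}\pi^{G_{z,r}}$. An irreducible representation of Moy--Prasad depth $\varrho$ has level at most $\lfloor\varrho\rfloor+1$.

\subsection{Main results}
There is an integer $c>0$, \emph{depending only on the root system $\Phi$}, for which Theorems \ref{thm:supp}, \ref{thm:gen} and \ref{thm:rec} hold for all $x\in\cA$ and all $n,r\in\Z_{>0}$. Nothing is assumed about the characteristic of $F$, its residue characteristic, or the splitting field of $G$.

\begin{introtheorem}[\S\ref{sec:lower}]\label{thm:supp}
Let $\pi$ be a cuspidal representation, $v\in\pi^{G_{x,n}}$ and $w\in\tilde\pi^{G_{x,n}}$.
\begin{enumerate}
\item We have $\supp(m_{v,w})\subset D_x(cn)$.
\item If $\pi$ is irreducible of level at most $r$, then $\supp(m_{v,w})\subset D_x(2n+cr)$.
\end{enumerate}
\end{introtheorem}

\begin{introtheorem}[\S\ref{sec:lower}]\label{thm:gen}
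Let $\pi$ be irreducible and let $v$ be any non-zero vector in $\pi^{G_{x,r}}$. Then $\pi^{G_{x,n}}$ is contained in the span of the vectors $gv$ with $g\in D_x(n+cr)$.
\end{introtheorem}

For $a\in A_T$ and $\beta\in\Phi$, let $\beta(a)$ denote the valuation of the value of $\beta$ at $a$. Let $\cT_a$ be the operator $e_{x,n}\,a\,e_{x,n}$ on $\pi^{G_{x,n}}$.

\begin{introtheorem}[\S\ref{sec:rec}]\label{thm:rec}
Let $\pi$ be a representation of level at most $r$, not necessarily admissible.
\begin{enumerate}
\item Let $P=MU$ be a standard parabolic subgroup. Let $a\in A_M$ satisfy $\alpha(a)\geq hn+cr$ for every simple root $\alpha$ outside $M$. Then
$$\ker\cT_a=\pi^{G_{x,n}}\cap\pi(U)\qquad\text{and}\qquad \pi^{G_{x,n}}=\ker\cT_a\oplus\operatorname{im}\cT_a.$$
\item Let $\lambda\in X_*(A_T)$ be dominant, with associated parabolic subgroup $P=MU$. Let $\sum_i p_iX^i$ be a polynomial that annihilates the action of $\varpi^\lambda$ on $\pi_U$. Then for $v\in\pi^{G_{x,n}}$, $w\in\tilde\pi^{G_{x,n}}$ and $k\geq hn+cr$,
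$$\sum_i p_i\,m_{v,w}(\varpi^{(k+i)\lambda})=0.$$
\end{enumerate}
With $r=n$, both statements hold for every representation $\pi$.
\end{introtheorem}

The coefficients $2$, $1$ and $h$ of $n$ cannot be lowered. This is a consequence of the next result.

\begin{introtheorem}[\S\ref{sec:opt}]\label{thm:opt}
Let $G$ be split, almost simple and simply connected, over any $F$. Let $x\in\cA$ be hyperspecial.
\begin{enumerate}
\item There are an irreducible cuspidal $\pi$ and an integer $b$ such that, for infinitely many $n$, we have $\cT_a\neq0$ on $\pi^{G_{x,n}}$ for $a=\varpi^{2(n-b)\rho^\vee}$.
\item Let $\alpha\in\Delta$ have coefficient $1$ in the highest root, and let $MU$ be the maximal standard parabolic subgroup with $\alpha$ outside $M$. There is an irreducible cuspidal $\pi$ such that, for infinitely many $n$, we have $\cT_a\neq 0$ on $\pi^{G_{x,n}}$ for some $a\in A_M$ with $\alpha(a)=h(n-2)$.
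\end{enumerate}
\end{introtheorem}

By (1), no smaller $W$-invariant convex body can replace $2\Conv(W\rho^\vee)$ as the coefficient of $n$ in Theorem \ref{thm:supp}(2). If Theorem \ref{thm:gen} held for this unitary $\pi$ with radius $\kappa n+O(1)$, its matrix coefficients of level $n$ would be supported in $D_x(2\kappa n+O(1))$. Hence $\kappa\geq1$. By (2), the coefficient $h$ in Theorem \ref{thm:rec} is attained, for example by every maximal parabolic subgroup of $\mathrm{SL}_h$.

\subsection{Related results}
The size function of \cite{AGKS} on $G$ modulo its center is a fixed multiple $\Theta$ of the sum of the positive roots, evaluated at the Cartan parameter. It is at most $R\,\Theta(\rho^\vee)$ on $D_x(R)$. So our first three theorems give Theorems A, B and C of \cite{AGKS} with constants independent of $\pi$ and $\lambda$.

Bernstein \cite{Ber} proved a uniform support bound that is exponential in $n$. A uniform linear bound is property (PSC) of Finis, Lapid and M\"uller \cite{FLM}. They proved it, with explicit constants, for representations induced from open subgroups that are compact modulo the center.

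The closest work is that of Glazer, Lapid, Mao and Shusterman \cite{GLMS}. For $F$ of characteristic zero they prove (PSC) for all $G$, using Howe's finiteness conjecture and motivic integration. They deduce a linear bound in Bernstein's stabilization theorem. Their slope is uniform in algebraic families but is given no numerical value. For the adjoint norm they show that it is at least $2$.

We go beyond \cite{GLMS} in two ways. First, we cover positive characteristic, with one constant for all groups and fields that have a given relative root system. Second, we determine the best coefficient of $n$ for representations of bounded level, which is new in characteristic zero as well. For the groups of Theorem \ref{thm:opt} and the adjoint norm, this coefficient is $2(h-1)$.

\subsection{What is not proved}
The cleanest form of Theorem \ref{thm:supp} would be $\supp(m_{v,w})\subset D_x(2n)$, with no term $cr$. We do not prove this. It holds for compactly induced representations (Remark \ref{rem:ind}), so a counterexample would disprove the conjecture that all irreducible cuspidal representations are compactly induced. Our bounds are therefore asymptotically exact when $r=o(n)$, and exact only up to a constant factor when $r$ is comparable to $n$. The constant $c$ can be computed from the proof, but we have not tried to make it small.

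\subsection{Ideas of the proofs}
For a standard parabolic subgroup $P=MU$, let $\omega_P\in\fa_M$ be the sum of the fundamental coweights of the simple roots outside $M$, taken in the span of the coroots. All the upper bounds rest on the following statement.

\begin{introtheorem}[\S\ref{sec:cusp}]\label{thm:jac}
There is an integer $C>0$, depending only on $\Phi$, with the following property. For every representation $\pi$, every standard $P=MU$, every $x\in\cA$ and every $n\in\Z_{>0}$, averaging over $U\cap G_{x+Cn\omega_P,\,n}$ annihilates $\pi^{G_{x,n}}\cap\pi(U)$.
\end{introtheorem}

We prove it by induction on the rank, in two steps. The first step passes from Levi subgroups to induced representations, one Bruhat stratum at a time. This method is due to Finis and Lapid \cite{FL}. It is also used in \cite{GLMS} to deduce stabilization from support bounds.

The second step is the main new point: the statement for induced representations of $G$ implies the statement for cuspidal representations of $G$. We apply the Plancherel formula to the traces of $\cT_{a^{-1}}^k\cT_a^k$ and form their generating series in $k$. The total is a geometric series. By the first step and Silberger's formula for the Plancherel density, each non-cuspidal term is a rational function whose numerator has degree $O(n)$. The cuspidal part is a polynomial, so its degree is $O(n)$. Positivity then separates the individual cuspidal representations. Detecting the support through the trace of a positive operator is an idea found in \cite{GLMS}, where the traces are controlled by orbital integrals.

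To reach the optimal slopes, we write a vector of level $n$ at $x$ as a sum of vectors of level $r$ at points within distance $n-r$ of $x$. Theorem \ref{thm:jac} then costs only $O(r)$. This decomposition uses the mechanism behind the stabilization of the formulas for Bernstein projectors in \cite{BKV,BCM}.

\subsection{Structure of the paper}
In \S\ref{sec:prelim} we collect standard facts. In \S\ref{sec:ind} and \S\ref{sec:cusp} we carry out the two steps of the proof of Theorem \ref{thm:jac}. Theorems \ref{thm:supp} and \ref{thm:gen} are proved in \S\ref{sec:lower}, Theorem \ref{thm:rec} in \S\ref{sec:rec}, and Theorem \ref{thm:opt} in \S\ref{sec:opt}. Appendix \ref{sec:app} contains a lemma on constant terms and the construction of a linear form on $\Lie G$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
A parabolic subgroup $P=MU$ is \emph{semistandard} if $M\supset T$. Its opposite is $P^-=MU^-$, and $\Phi_U\subset\Phi$ is the set of roots in $U$. We define $\omega_P$ using any basis of $\Phi$ for which $P$ is standard. Then $\beta(\omega_P)\geq1$ for $\beta\in\Phi_U$, and $\omega_{P^-}=-\omega_P$. For $\alpha\in\Delta$, let $P^\alpha=M^\alpha U^\alpha$ be the maximal standard parabolic subgroup with $\alpha$ outside $M^\alpha$, and put $\omega_\alpha=\omega_{P^\alpha}$.

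Fix an integer $N>0$, depending only on $\Phi$, such that every $N\omega_P$ lies in the coroot lattice of $\Phi$, and hence in $X_*(A_T)$. An element $a\in A_T$ with valuation $\lambda(a)\in X_*(A_T)$ acts on $\cA$ by $x\mapsto x-\lambda(a)$.

For a subgroup $H<G$ and $n>0$ put $H_{x,n}=H\cap G_{x,n}$. For a unipotent radical $U$ put also $U_{x,0}=U\cap G_x$. The common kernel of the unramified characters of a Levi subgroup $L$ is ${}^0L$, and $\Lambda(L)=L/{}^0L$. Normalized induction from a parabolic subgroup $Q$ is denoted by $i_Q$.

\subsection{Basic facts on the building}
Let $P=MU$ be semistandard and $x,y\in\cA$. The following facts are standard; see \cite{BT} and \cite[Proposition 13.2.5]{KP}.
\begin{enumerate}
\item[(B1)] We have $gG_{x,n}g^{-1}=G_{gx,n}$, and $G_{x,n}=U_{x,n}M_{x,n}U^-_{x,n}$ in any order. The group $M_{x,n}$ is the Moy--Prasad group of $M$, and is unchanged when $x$ is translated by $\fa_M$. An element of $M$ that fixes $x$ fixes $x+\fa_M$ pointwise.
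\item[(B2)] For integers $s,t\geq0$, we have $U_{x,s}\subset U_{y,t}$ whenever $\beta(y-x)\geq\max(0,t-s)$ for all $\beta\in\Phi_U$.
\item[(B3)] Let $I$ be the Iwahori subgroup of a chamber of $\cA$. It fixes the closed chamber, and $I=(I\cap U)(I\cap M)(I\cap U^-)$ in any order. Moreover $G=I\,N_G(A_T)B$ and $\cB=I\cA$.
\item[(B4)] The retraction $\cB\to\cA$, $kz\mapsto z$ for $k\in I$ and $z\in\cA$, does not increase $d$. The function $d$ satisfies the triangle inequality.
\item[(B5)] We have $|\beta(\xi)|\leq(h-1)\|\xi\|$ for $\beta\in\Phi$ and $\xi\in\fa$. If $\xi$ is dominant, then $\|\xi\|\leq\max_{\alpha\in\Delta}\alpha(\xi)$.
\end{enumerate}
For (B4), cut a segment into pieces on each of which the retraction agrees with an element of $I$, and use the triangle inequality in $\fa$. The triangle inequality in $\cB$ follows by retracting onto an apartment through two of the three points. For the last assertion of (B5), let $t$ be the maximum. Then $t\rho^\vee-\xi$ is dominant, hence a non-negative combination of positive coroots modulo $\fa_G$.

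\subsection{Averaging and stability}
Let $\lambda\in\fa_M$ be non-negative on $\Phi_U$. By (B1) and (B2),
\begin{equation}\label{eq:av}
e_{x+\lambda,n}\,v=e_{U_{x+\lambda,n}}\,v\qquad\text{for }v\in\pi^{G_{x,n}}.
\end{equation}
Consequently, if $a,a'\in A_M$ are non-negative on $\Phi_U$, then on $\pi^{G_{x,n}}$
\begin{equation}\label{eq:T}
\cT_a=e_{U_{x,n}}\,a=a\,e_{U_{x+\lambda(a),n}},\qquad \cT_a\cT_{a'}=\cT_{aa'},\qquad j\circ\cT_a=a\circ j.
\end{equation}
Recall that $v\in\pi(U)$ if and only if $e_{U'}v=0$ for all sufficiently large compact subgroups $U'<U$.

\begin{defn}
A representation $\pi$ is \emph{$C$-stable} if $e_{U_{x+Cn\omega_P,n}}$ annihilates $\pi^{G_{x,n}}\cap\pi(U)$ for all semistandard $P=MU$, all $x\in\cA$ and all $n\in\Z_{>0}$.
\end{defn}

This property passes to subrepresentations and direct sums, and it persists when $C$ is increased.

\begin{lemma}\label{lem:wall}
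Let $\pi$ be $C$-stable. Let $x,y\in\cA$, with $y-x$ dominant, and let $\alpha\in\Delta$ satisfy $\alpha(y-x)\geq Cn$. Then $e_{y,n}$ annihilates $\pi^{G_{x,n}}\cap\pi(U^\alpha)$.
\end{lemma}
\begin{proof}
The vector $y-x-Cn\omega_\alpha$ is dominant, so $U^\alpha_{x+Cn\omega_\alpha,n}\subset G_{y,n}$ by (B2).
\end{proof}

\subsection{Basic facts on representations}
The following results hold in every characteristic.
\begin{enumerate}
\item[(R1)] Every representation is the direct sum of a cuspidal one and of one that embeds in a finite sum of representations induced from proper parabolic subgroups. The restriction of a cuspidal representation to ${}^0G$ is a direct sum of irreducible representations, each of which occurs in an irreducible unitary cuspidal representation of $G$. See \cite[VI.3]{Ren}.
\item[(R2)] (Geometric lemma, \cite{BZ}.) Let $\sigma_0$ be an irreducible cuspidal representation of the Levi subgroup $L_0$ of a standard $Q_0$, with central character $\zeta$. Let $a\in A_M$. Then $(i_{Q_0}\sigma_0)_U$ has a filtration whose steps are indexed by some of the $w\in W$ with $wL_0w^{-1}\subset M$. On the step indexed by $w$, the element $a$ acts by the scalar $\delta_P^{1/2}(a)\zeta(w^{-1}aw)$.
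\item[(R3)] (Plancherel formula, \cite[VIII.1.1, VIII.1.2, V.2.1]{Wal}.) For $f\in C_c^\infty(G)$,
$$f(1)=\sum_{(L,\sigma)}c_{L,\sigma}\int_{\widehat{\Lambda(L)}}\tr\bigl(i_Q(\sigma\otimes\chi)(f)\bigr)\,\mu(\sigma\otimes\chi)\,d\chi.$$
Here $Q$ is standard with Levi subgroup $L$, and $\sigma$ is a discrete series representation of $L$. The pairs are taken up to conjugation and unitary unramified twist, and $\widehat{\Lambda(L)}$ is the compact dual of $\Lambda(L)$. The constants $c_{L,\sigma}$ are positive. The function $\mu$ is rational in $\chi$, is regular on $\widehat{\Lambda(L)}$, and equals $1$ if $L=G$. For a given open compact $K$, only finitely many pairs have $(i_Q\sigma)^K\neq0$.
\item[(R4)] Suppose that $\sigma$ embeds in the representation of $L$ induced from an irreducible cuspidal representation $\sigma_0$ of $L_0$. Up to a constant, $\mu(\sigma\otimes\chi)$ equals $\prod_\alpha\mu^{L_\alpha}(\sigma_0\otimes\chi)$. The product is over the reduced roots $\alpha$ of $A_{L_0}$ in the unipotent radical of $Q$, and $L_\alpha$ is the Levi subgroup attached to $\alpha$ in which $L_0$ is maximal. See \cite[V.2.1]{Wal} and \cite[\S3.1]{Sol}.

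By Silberger's theorem, $\mu^{L_\alpha}(\sigma_0\otimes\chi)$ is a quotient of two polynomials in $\chi(h_\alpha)$, of degree at most $4$ and with non-zero constant terms. Here $h_\alpha\in\Lambda(L_0)$ generates a cyclic group that contains the image of $A_{L_0}\cap{}^0L_\alpha$. See \cite{Sil}, \cite[Proposition 1.6]{Hei} and \cite{FS}.
\end{enumerate}

\section{Stability of induced representations}\label{sec:ind}

\begin{prop}\label{prop:ind}
Let $Q$ be a standard parabolic subgroup with Levi subgroup $L$. Suppose that every representation of $L$ is $C_1$-stable. Then $i_Q\sigma$ is $|W|(C_1+2)$-stable for every representation $\sigma$ of $L$.
\end{prop}

\begin{proof}[Idea of the proof]
We make a section vanish on the $P$-orbits in $G/Q$ one after another. After each averaging we move the base point in the direction $\omega_P$. The level then stays equal to $n$, and each orbit costs the same amount.
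\end{proof}

\begin{proof}
View $\pi=i_Q\sigma$ as the space of sections of an equivariant sheaf on $X=G/Q$. The fiber $\sigma_q$ at $q\in X$ is a representation of the stabilizer $Q_q$, trivial on its unipotent radical. Let $X^T$ be the set of $T$-fixed points.

Fix a semistandard $P=MU$. Put $\omega=\omega_P$ and $a=\varpi^{N\omega}$. There are at most $|W|$ orbits of $P$ on $X$. We order them so that the union of each initial segment is closed. By \eqref{eq:av}, it suffices to prove the following claim and iterate it.

\medskip
\emph{Claim. Let $Z\subset X$ be closed and $P$-stable, and let $O\not\subset Z$ be an orbit with $Z\cup O$ closed. If $\varphi\in\pi^{G_{x,n}}\cap\pi(U)$ vanishes on $Z$, then $e_{U_{x',n}}\varphi$ vanishes on $Z\cup O$, where $x'=x+(C_1+2)n\omega$.}
\medskip

Vanishing on $Z$ is clear. Put $p=x+n\omega$. Let $I$ be the Iwahori subgroup of a chamber of $\cA$ whose closure contains $p$, and put $Y=O\cap(I\cap M)X^T$.

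\emph{Step 1. For $q\in X^T$ we have $Pq\cap U^-q=\{q\}$.}
The group $Q_q$ is the stabilizer of a line $F\epsilon$ in an algebraic representation of $G$. Grade this representation by the cocharacter $N\omega$. The vector $\epsilon$ is homogeneous. Vectors in $P\epsilon$ have no components of lower degree, whereas $u^-\epsilon-\epsilon$ has only such components for $u^-\in U^-$. So $u^-q\in Pq$ forces $u^-\epsilon=\epsilon$.

\emph{Step 2. We have $O\cap\supp\varphi\subset U_{p,0}Y$.}
Let $z\in O$. By (B3), write $z=umu^-q$ with $q\in X^T$, $u\in I\cap U$, $m\in I\cap M$ and $u^-\in I\cap U^-$. Then $u^-q\in O$.

If $q\in O$, then $u^-q=q$ by Step 1, so $z\in U_{p,0}Y$. Suppose that $q\notin O$. Since $q=\lim_{k\to\infty}a^{-k}u^-q$ lies in the closure of $O$, we get $q\in Z$. Decomposing $umu^-$ in the opposite order gives $z\in(I\cap U^-)Z$. By (B2), $I\cap U^-\subset U^-_{p,0}\subset G_{x,n}$. Hence $\varphi(z)=0$.

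\emph{Step 3. Reduction to the fibers.}
Put $x_1=x+2n\omega$, $U_1=U_{x_1,n}$ and $\varphi_1=e_{U_1}\varphi$. Then $\varphi_1$ lies in $\pi^{G_{x_1,n}}\cap\pi(U)$. Since $U_{p,0}\subset U_1$, we have $O\cap\supp\varphi_1\subset U_1Y$.

The points of $Y$ are fixed by $a$, and $a^kuq\to q$ for $q\in Y$ and $u\in U$. So a $U$-orbit contains at most one point of $Y$. It follows that $Uq\cap\supp\varphi_1\subset U_1q$ for $q\in Y$.

Let $U_2$ be a compact group with $U_1<U_2<U$. For $u\in U_2$, the value $(u\varphi_1)(q)$ is zero unless $u\in(U_2\cap Q_q)U_1$. Integrating over this set gives
\begin{equation}\label{eq:fiber}
(e_{U_2}\varphi_1)(q)=t\cdot e_{U_2\cap Q_q}\bigl(\varphi_1(q)\bigr)\qquad\text{for some }t>0.
\end{equation}

\emph{Step 4. Completion of the proof.}
The section $e_{U_{x',n}}\varphi=e_{U_{x',n}}\varphi_1$ is $U_{x',n}$-invariant, and its support in $O$ lies in $U_{x',n}Y$. So it is enough to show that it vanishes at each $q\in Y$. The group $I\cap M$ normalizes $U$ and fixes the line $x+\R\omega$. Translating $\varphi$ by an element of this group, we may assume that $q\in X^T$.

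Let $L_q$ be the Levi subgroup of $Q_q$ that contains $T$. It is conjugate to $L$. The group $V=U\cap L_q$ is the unipotent radical of $P\cap L_q$, and it is the image of $U\cap Q_q$ in $L_q$. Taking $U_2$ large in \eqref{eq:fiber} shows that $\varphi_1(q)\in\sigma_q(V)$. This vector is also fixed by $L_q\cap G_{x_1,n}$.

By hypothesis it is annihilated by averaging over $V_{x_1+C_1n\omega',n}$, where $\omega'=\omega_{P\cap L_q}$ is computed in $L_q$. Every simple root of $L_q$ occurring in $V$ is at least $1$ on $\omega$, so $\beta(\omega')\leq\beta(\omega)$ for $\beta\in\Phi_V$. Thus $V_{x_1+C_1n\omega',n}\subset U_{x',n}$. Now \eqref{eq:fiber} with $U_2=U_{x',n}$ proves the claim.
\end{proof}

\section{Stability of cuspidal representations -- the proof of Theorem \ref{thm:jac}}\label{sec:cusp}

Let $\Lambda$ be a lattice in a Euclidean space. A \emph{trigonometric polynomial of degree at most $D$} on $\widehat\Lambda$ is a linear combination of the functions $\chi\mapsto\chi(\eta)$ with $\eta\in\Lambda$ and $|\eta|\leq D$.

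\begin{lemma}[\S\ref{ssec:ct}]\label{lem:ct}
Let $\nu_1,\dots,\nu_p\in\Lambda$ and $\gamma_1,\dots,\gamma_q\in\Lambda\smallsetminus0$. There is $\kappa>0$, depending only on the Gram matrix of these vectors, with the following property. Let $D\geq1$, and let $c_i,b_l\in\C$ with $|b_l|\leq1$. Suppose that
\begin{itemize}
\item $R(z,\chi)$ is a polynomial in $z$ of degree at most $D$, whose coefficients are trigonometric polynomials of degree at most $D$;
\item $A$ is a trigonometric polynomial of degree at most $D$, and the function $\mu(\chi)=A(\chi)/\prod_l(1-b_l\chi(\gamma_l))$ is bounded.
\end{itemize}
Then the power series
$$\int_{\widehat\Lambda}\frac{R(z,\chi)}{\prod_i(1-c_i\chi(\nu_i)z)}\,\mu(\chi)\,d\chi,$$
integrated coefficient by coefficient, is a rational function of $z$ whose numerator has degree at most $\kappa D$.
\end{lemma}

\begin{prop}\label{prop:cusp}
Suppose that all representations induced from proper parabolic subgroups of $G$ are $C_2$-stable, where $C_2\in\Z_{>0}$. Then all irreducible unitary cuspidal representations of $G$ are $C_3$-stable, where $C_3$ depends only on $C_2$ and $\Phi$.
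\end{prop}

\begin{proof}
All implied constants depend only on $C_2$ and $\Phi$. Fix a $W$-invariant Euclidean norm $|\cdot|$ on $\fa$ whose restriction to the span of the coroots depends only on $\Phi$. We view $\Lambda(L)$ as a lattice in $\fa_L$, in such a way that the class of $\varpi^\xi$ is the orthogonal projection $\xi_L$ of $\xi$.

\emph{Step 1. The test functions.}
Fix a proper semistandard $P=MU$, a point $x\in\cA$ and $n>0$. Put
$$\lambda=N\omega_P,\qquad a=\varpi^\lambda,\qquad K=G_{x,n},\qquad f_k=e_{x,n}*e_{x+k\lambda,n}\quad(k\geq0).$$
We regard $f_k$ as a function by fixing a Haar measure. By (B1),
\begin{equation}\label{eq:f1}
f_k(1)=\frac{\vol(K\cap a^{-k}Ka^k)}{\vol(K)^2}=\frac{\delta^k}{\vol(K)},\qquad\text{where }\delta=[K:K\cap a^{-1}Ka]^{-1}.
\end{equation}
For admissible $\pi$ put
$$t_k(\pi)=\tr\pi(f_k)=\tr\bigl(\cT_{a^{-1}}^k\cT_a^k\mid\pi^K\bigr).$$
If $\pi$ is unitary, then $\cT_{a^{-1}}$ is the adjoint of $\cT_a$. So $t_k(\pi)\geq0$, with equality only if $\cT_a^k=0$.

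In Steps 2--4 we fix a pair $(L,\sigma)$ from (R3), other than a pair with $L=G$ and $\sigma$ cuspidal. Put $\pi_\chi=i_Q(\sigma\otimes\chi)$. With $\sigma_0$ as in (R4), we have embeddings $\pi_\chi\subset i_{Q_0}(\sigma_0\otimes\chi)$, where $Q_0$ is a \emph{proper} standard parabolic subgroup. In particular every $\pi_\chi$ is $C_2$-stable.

\emph{Step 2. The function $\chi\mapsto t_k(\pi_\chi)$ is a trigonometric polynomial of degree $O(k+1)$.}
The set of special points of $\cA$ is stable under the coroot lattice and under $\fa_G$. So there is a special point $o$ at Euclidean distance $O(1)$ from $x$. Realize all the $\pi_\chi$ on one space of functions on $G_o$.

The matrix entries of $\pi_\chi(g)$ are then combinations of the functions $\chi\mapsto\chi(t)$, for $t\in T$ with $U_Bt\cap G_ogG_o\neq\varnothing$. Here $U_B$ is the unipotent radical of $B$. The Euclidean distance from $o$ to $to$ is at most that from $o$ to $go$, by \cite[4.4.4]{BT}. An element $g\in\supp f_k$ is a product of an element fixing $x$ and an element fixing $x+k\lambda$. So it moves $o$ by at most $2k|\lambda|+O(1)$.

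\emph{Step 3. The generating series of $t_k(\pi_\chi)$.}
By (R2), the action of $a$ on $(\pi_\chi)_U$ is annihilated by a polynomial
$$\cP_\chi(X)=\prod_{w\in W}\bigl(X-c_w\chi((w\lambda)_L)\bigr),$$
with constants $c_w\in\C^\times$ independent of $\chi$. We choose $c_w$ arbitrarily for those $w$ that do not occur. By \eqref{eq:T}, the image of $\cP_\chi(\cT_a)$ lies in $\pi_\chi(U)$. Stability now gives
$$\cT_a^{C_2n}\cP_\chi(\cT_a)=0.$$
The same argument applies to $P^-$ and $a^{-1}$, with $-\lambda$ in place of $\lambda$ and some constants $c'_w$.

Decompose $\pi_\chi^K$ into the nilpotent and invertible parts of each of the two operators. We see that the operator $E\mapsto\cT_{a^{-1}}E\,\cT_a$ on $\operatorname{End}(\pi_\chi^K)$ is annihilated by
$$X^{C_2n}\prod_{w,w'\in W}\bigl(X-c_wc'_{w'}\chi(\nu_{w,w'})\bigr),\qquad\nu_{w,w'}=(w\lambda-w'\lambda)_L.$$
Apply this to $E=\cT_{a^{-1}}^k\cT_a^k$ and take traces. The resulting recursion says that
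$$R(z,\chi):=\prod_{w,w'}\bigl(1-c_wc'_{w'}\chi(\nu_{w,w'})z\bigr)\cdot\sum_{k\geq0}t_k(\pi_\chi)z^k$$
is a polynomial in $z$ of degree less than $C_2n+|W|^2$. By Step 2, its coefficients are trigonometric polynomials of degree $O(n)$.

\emph{Step 4. Integration against $\mu$.}
Let $\alpha$ be as in (R4). Choose a non-zero $\gamma_\alpha\in\fa_{L_0}$ in the coroot lattice of $L_\alpha$, with $|\gamma_\alpha|=O(1)$. Then $\varpi^{\gamma_\alpha}\in A_{L_0}\cap{}^0L_\alpha$. After a change of sign, $\gamma_\alpha=sh_\alpha$ for some integer $s>0$. Also $(\gamma_\alpha)_L\neq0$, because $\alpha$ is non-trivial on $A_L$.

Factor the denominator of $\mu^{L_\alpha}$ into linear factors, and apply to each of them the identity
$$\frac1{1-b\chi(h_\alpha)}=\frac{\sum_{i=0}^{s-1}b^i\chi(ih_\alpha)}{1-b^s\chi(\gamma_\alpha)}.$$
The numerator on the right has degree at most $|\gamma_\alpha|$, whatever the value of $s$. We obtain
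$$\mu(\sigma\otimes\chi)=\frac{A(\chi)}{\prod_l(1-b_l\chi(\gamma_l))}.$$
Here $A$ has degree $O(1)$, there are $O(1)$ factors, and each $\gamma_l$ is one of the vectors $\pm(\gamma_\alpha)_L$. We may assume $|b_l|\leq1$: otherwise replace $(b_l,\gamma_l)$ by $(b_l^{-1},-\gamma_l)$ and multiply $A$ by a monomial.

Given $\Phi$, there are only finitely many possible Gram matrices for the vectors $\nu_{w,w'}$ and $\gamma_l$. By (R3), $\mu$ is bounded on $\widehat{\Lambda(L)}$. So Lemma \ref{lem:ct} shows that
$$I_{L,\sigma}(z):=\sum_{k\geq0}z^k\int_{\widehat{\Lambda(L)}}t_k(\pi_\chi)\,\mu(\sigma\otimes\chi)\,d\chi$$
is a rational function whose numerator has degree at most $C'n$, for an integer $C'=O(1)$.

\emph{Step 5. Completion of the proof.}
If $\sigma$ is a cuspidal representation of $G$, then $t_k(\sigma\otimes\chi)$ does not depend on $\chi$, and it vanishes for large $k$. Give $\widehat{\Lambda(G)}$ volume $1$. By (R3) and \eqref{eq:f1},
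$$\sum_{k\geq0}z^k\sum_{\sigma\text{ cuspidal}}c_{G,\sigma}\,t_k(\sigma)=\frac1{\vol(K)(1-\delta z)}-\sum_{\text{other }(L,\sigma)}c_{L,\sigma}\,I_{L,\sigma}(z).$$
Only the finitely many pairs with $K$-fixed vectors contribute. The left side is therefore a polynomial. The right side is a rational function that grows at most like $|z|^{C'n}$ at infinity. So the polynomial has degree at most $C'n$.

All the terms $c_{G,\sigma}t_k(\sigma)$ are non-negative. Hence $\cT_a^k=0$ on $\sigma^K$ for $k>C'n$ and every irreducible unitary cuspidal $\sigma$. By \eqref{eq:T}, we can take $C_3=N(C'+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jac}]
We show by induction on the rank of $\Phi$ that all representations are $C$-stable, with $C$ depending only on $\Phi$. If $\Phi$ is empty, then $U=1$ and there is nothing to prove.

In general, let $C_1$ be the largest of the constants attached to the proper Levi subsystems of $\Phi$. Proposition \ref{prop:ind} handles representations induced from proper parabolic subgroups, with $C_2=|W|(C_1+2)$. Proposition \ref{prop:cusp} then handles irreducible unitary cuspidal representations. Stability depends only on the restriction to ${}^0G$. So (R1) gives the theorem with $C=\max(C_2,C_3)$.
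\end{proof}

From now on $C$ is the constant of Theorem \ref{thm:jac}, and
$$c:=C+N|W|.$$

\section{Lowering the level -- the proofs of Theorems \ref{thm:supp} and \ref{thm:gen}}\label{sec:lower}

\begin{lemma}\label{lem:lower}
Let $\pi$ have level at most $r$. For $x\in\cB$ and $n\geq r$,
$$\pi^{G_{x,n}}\subset\sum_{d(x,z)\leq n-r}\pi^{G_{z,r}}.$$
\end{lemma}

\begin{proof}
The left side is spanned by the vectors $e_{x,n}v$ with $v\in\pi^{G_{z,r}}$ and $z\in\cB$. Fix such a vector. After conjugation, $x$ and $z$ lie in $\cA$ and $z-x$ is dominant.

Suppose that $\alpha(z-x)>n-r$ for some $\alpha\in\Delta$. Put $z'=z-t\omega_\alpha$, with $t>0$ chosen so that $\alpha(z'-x)=n-r$. Then $z'-x$ is dominant. Let $U^-$ be the unipotent radical opposite to $U^\alpha$. By \eqref{eq:av} we have $e_{z',r}v=e_{U^-_{z',r}}v$, and by (B2) we have $U^-_{z',r}\subset G_{x,n}$. Hence
$$e_{x,n}v=e_{x,n}e_{z',r}v,$$
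and we may replace $(z,v)$ by $(z',e_{z',r}v)$. This does not change the values of the other simple roots.

We may thus assume that $\alpha(z-x)\leq n-r$ for all $\alpha\in\Delta$. Then $d(x,z)\leq n-r$ by (B5). Finally, $e_{x,n}v$ is an average of finitely many vectors $kv\in\pi^{G_{kz,r}}$ with $k\in G_{x,n}$, and $d(x,kz)=d(x,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:supp}]
Let $\pi$ be cuspidal, $s\in\Z_{>0}$ and $z,z'\in\cB$. We claim that
\begin{equation}\label{eq:orth}
\bigl\langle\pi^{G_{z,s}},\tilde\pi^{G_{z',s}}\bigr\rangle=0\qquad\text{if }d(z,z')>Cs.
\end{equation}
Indeed, we may assume that $z,z'\in\cA$ and that $z'-z$ is dominant. By (B5), $\alpha(z'-z)>Cs$ for some $\alpha\in\Delta$. Since $\pi(U^\alpha)=\pi$, Lemma \ref{lem:wall} gives \eqref{eq:orth}. Part (1) is the case $z=gx$, $z'=x$, $s=n$.

For part (2) we may assume $v\neq0$. Then $\pi$ has level at most $n$, so we may assume $r\leq n$. The contragredient $\tilde\pi$ is irreducible and also has level at most $r$. By Lemma \ref{lem:lower},
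$$gv=\sum v_z,\qquad w=\sum w_{z'},$$
with $v_z\in\pi^{G_{z,r}}$, $w_{z'}\in\tilde\pi^{G_{z',r}}$, $d(gx,z)\leq n-r$ and $d(x,z')\leq n-r$. If $m_{v,w}(g)\neq0$, then \eqref{eq:orth} gives $d(z,z')\leq Cr$ for some pair $z,z'$. Therefore $d(x,gx)\leq2(n-r)+Cr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Put $R=Cr+N|W|\leq cr$. We first show that for every $y\in\cB$,
\begin{equation}\label{eq:span}
\pi^{G_{y,r}}=\operatorname{span}\{e_{y,r}\,gv\mid d(y,gx)\leq R\}.
\end{equation}
Since $\pi$ is irreducible, the vectors $e_{y,r}gv$ with $g\in G$ span the left side. Fix $g$. Translating $y$ and $g$ simultaneously, we may assume that $y,gx\in\cA$ and that $y-gx$ is dominant. If all simple roots are at most $R$ on $y-gx$, then $d(y,gx)\leq R$ by (B5).

Otherwise choose $\alpha\in\Delta$ with $\alpha(y-gx)>R$. Put $U=U^\alpha$, $a=\varpi^{N\omega_\alpha}$ and $D=|W|$. By (R2), some monic polynomial $\sum_{i=0}^Dp_iX^i$ annihilates the action of $a$ on $\pi_U$. Put
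$$v_0=a^{-D}gv,\qquad z=a^{-D}gx=gx+DN\omega_\alpha.$$
Then $v_0\in\pi^{G_{z,r}}$, the vector $y-z$ is dominant, and $\alpha(y-z)\geq Cr$. By \eqref{eq:T}, applied at $z$ with level $r$,
$$\sum_ip_i\,e_{U_{z,r}}a^iv_0\in\pi^{G_{z,r}}\cap\pi(U).$$
Lemma \ref{lem:wall} shows that $e_{y,r}$ annihilates this vector. Since $U_{z,r}\subset G_{y,r}$, we get
$$e_{y,r}\,gv=-\sum_{i=1}^{D}p_{D-i}\,e_{y,r}\,a^{-i}gv.$$
Each vector $y-a^{-i}gx$ is dominant, and the sum of the simple roots on it is smaller by $iN$ than on $y-gx$. Induction on the integer part of this sum proves \eqref{eq:span}.

It follows that $\pi^{G_{y,r}}$ lies in the span of the vectors $gv$ with $d(y,gx)\leq R$. For $n\leq r$ the theorem follows by taking $y=x$. For $n>r$ it follows from Lemma \ref{lem:lower} and the triangle inequality.
\end{proof}

\begin{remark}\label{rem:ind}
For compactly induced representations, the argument of \cite{FLM} removes the term $cr$ from Theorem \ref{thm:supp}. Let $\pi$ be irreducible, cuspidal, and compactly induced from the stabilizer of a point $o$ of the reduced building. Write $\pi=\bigoplus_{z\in Go}\pi_z$. Cuspidality implies that $e_{U\cap G_z}\pi_z=0$ for the unipotent radical $U$ of every proper parabolic subgroup. If $d(x,z)\geq n$, then $G_{x,n}$ contains such a group $U\cap G_z$, by (B5) and (B2). So $\pi^{G_{x,n}}\subset\bigoplus_{d(x,z)<n}\pi_z$, and likewise for $\tilde\pi$. Hence $\supp(m_{v,w})\subset D_x(2n)$.
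\end{remark}

\section{Stabilization and recursions -- the proof of Theorem \ref{thm:rec}}\label{sec:rec}

Fix a standard $P=MU$ and put $\omega=\omega_P$. The next lemma is due to Bernstein (see \cite[VI.9]{Ren}). It follows quickly from Theorem \ref{thm:jac}, so we include the proof.

\begin{lemma}\label{lem:onto}
For every representation $\pi$, every $x\in\cA$ and every $n>0$, the map $j:\pi^{G_{x,n}}\to(\pi_U)^{M_{x,n}}$ is onto.
\end{lemma}

\begin{proof}
Put $K=G_{x,n}$, $a=\varpi^{N\omega}$ and $k_0=Cn$. The transpose of $\cT_a$ is the operator $\cT_{a^{-1}}$ on $\tilde\pi^K=(\pi^K)^*$. By stability and \eqref{eq:T}, the kernel of its $k$-th power is $\tilde\pi^K\cap\tilde\pi(U^-)$ for all $k\geq k_0$. Hence $\operatorname{im}\cT_a^k$ is independent of $k\geq k_0$.

Let $\xi\in(\pi_U)^{M_{x,n}}$, and lift it to an $M_{x,n}$-fixed vector $v$. For large $k$ the vector $a^kv$ is fixed by $U^-_{x,n}$, so $a^k\xi=j(e_Ka^kv)$. Therefore
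$$a^{k+k_0}\xi\in j(\operatorname{im}\cT_a^{k_0})=j(\operatorname{im}\cT_a^{k+k_0})=a^{k+k_0}j(\pi^K).\qedhere$$
\end{proof}

\begin{prop}\label{prop:sharp}
Let $\pi$ have level at most $r$, let $n\geq r$ and let $x\in\cA$. Put
$$s=(h-1)(n-r),\qquad U'=U_{x+(s+Cr)\omega,\,0}.$$
Then $e_{U'}$ annihilates $\pi^{G_{x,n}}\cap\pi(U)$.
\end{prop}

\begin{proof}[Idea of the proof]
We split the vector into pieces of level $r$ based in the building of $M$. The pieces need not lie in $\pi(U)$. However, the average of each piece over $U'$ depends only on its image in $\pi_U$. This lets us replace all the pieces by vectors based far away in the direction $-\omega$, where Theorem \ref{thm:jac} applies to their sum.
\end{proof}

\begin{proof}
Let $v\in\pi^{G_{x,n}}\cap\pi(U)$. By Lemma \ref{lem:lower}, $v$ is a finite sum $\sum_iv_i$ with $v_i\in\pi^{G_{z_i,r}}$ and $d(x,z_i)\leq n-r$.

\emph{Step 1. Moving the points $z_i$.}
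Put $p=x+s\omega$, and let $I$ be the Iwahori subgroup of a chamber of $\cA$ whose closure contains $p$. By (B3), write $z_i=u_im_iu_i^-y_i$ with $y_i\in\cA$, $u_i\in I\cap U$, $m_i\in I\cap M$ and $u_i^-\in I\cap U^-$. By (B4) and (B5), $|\beta(y_i-x)|\leq s$ for all $\beta\in\Phi$. Hence
\begin{equation}\label{eq:py}
\beta(p-y_i)\geq0\qquad\text{for all }\beta\in\Phi_U.
\end{equation}
By (B2), $U^-_{p,0}\subset U^-_{y_i,0}$. So $u_i^-$ fixes $y_i$, and $z_i=u_im_iy_i$.

Put $v_i'=u_i^{-1}v_i$ and $K_i=m_iG_{y_i,r}m_i^{-1}$. Since $u_i\in U_{p,0}\subset U'$, we have
$$v'_i\in\pi^{K_i},\qquad e_{U'}v=\sum_ie_{U'}v'_i,\qquad\sum_ij(v'_i)=0.$$
By \eqref{eq:py}, $U'$ contains $U_{y_i+Cr\omega,r}$. By (B1), $m_i$ normalizes $U'$. It follows that $U\cap K_i\subset U'$ and, by Theorem \ref{thm:jac},
\begin{equation}\label{eq:Ki}
e_{U'}\bigl(\pi^{K_i}\cap\pi(U)\bigr)=0.
\end{equation}

\emph{Step 2. Completion of the proof.}
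Put $a=\varpi^{N\omega}$ and let $k\geq0$. By Lemma \ref{lem:onto}, conjugated by $m_i$, there is $v_{i,k}\in\pi^{K_i}$ with $a^kj(v_{i,k})=j(v'_i)$. By \eqref{eq:T},
$$e_{U\cap K_i}a^kv_{i,k}-v'_i\in\pi^{K_i}\cap\pi(U).$$
Put $v^{(k)}=\sum_iv_{i,k}$. Then \eqref{eq:Ki} gives
$$e_{U'}v=e_{U'}a^kv^{(k)}=a^k\,e_{a^{-k}U'a^k}\,v^{(k)}.$$
The vector $v^{(k)}$ lies in $\pi(U)$. It is fixed by $\bigcap_iK_i$, which contains some $G_{x,n'}$ with $n'$ independent of $k$. For large $k$, the group $a^{-k}U'a^k$ contains $U_{x+Cn'\omega,n'}$. The right side then vanishes by Theorem \ref{thm:jac}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
The Jacquet functor is exact, and the subrepresentation generated by $\pi^{G_{x,n}}$ has level at most $n$. Passing to it reduces the case $r>n$, and also the last sentence of the theorem, to the case $r=n$. So assume $r\leq n$.

(1) For $\beta\in\Phi_U$ we have
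$$\beta(a)\geq(hn+cr)\beta(\omega)\geq(s+Cr)\beta(\omega)+n.$$
By (B2), $U_{x+\lambda(a),n}$ contains the group $U'$ of Proposition \ref{prop:sharp}. By \eqref{eq:T}, $\cT_a$ annihilates $\pi^{G_{x,n}}\cap\pi(U)$. The reverse inclusion follows from $j\cT_a=aj$. By Lemma \ref{lem:onto}, $\pi^{G_{x,n}}/\ker\cT_a$ is isomorphic to $(\pi_U)^{M_{x,n}}$, and $\cT_a$ acts on it as the invertible operator $a$. This gives the direct sum decomposition.

(2) Put $a=\varpi^\lambda$. Then $\alpha(a)\geq1$ for every simple root $\alpha$ outside $M$, so (1) applies to $a^k$. The vector $v'=\sum_ip_i\cT_a^iv$ lies in $\pi(U)$. Hence
$$\sum_ip_i\,m_{v,w}(a^{k+i})=\langle\cT_{a^k}v',w\rangle=0.\qedhere$$
\end{proof}

\section{Optimality of the slopes -- the proof of Theorem \ref{thm:opt}}\label{sec:opt}

In this section $G$ and $x$ are as in Theorem \ref{thm:opt}, $\fg=\Lie G$, and $U_B$ is the unipotent radical of $B$. Choose a Chevalley model with $G_x=G(\cO)$, and write $U_\beta(k)$ for the image of $\varpi^k\cO$ in the root group of $\beta$. For $\xi\in X_*(T)$, the intersection of $G_{x+\xi,n}$ with this root group is $U_\beta(n-\beta(\xi))$.

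A \emph{cuspidal pair} $(J,\vartheta)$ consists of an open compact subgroup $J=(J\cap U_B)(J\cap T)(J\cap U_B^-)$ and a smooth character $\vartheta$ of $J$ that is non-trivial on $J\cap U$ for the unipotent radical $U$ of every proper parabolic subgroup. By Mackey's formula, $\ind_J^G\vartheta$ is then cuspidal. It is finitely generated and $G$ is semisimple, so it is a finite sum of irreducible representations.

\begin{lemma}\label{lem:nonzero}
Let $(J,\vartheta)$ be a cuspidal pair. Let $\xi,\eta\in X_*(T)$, with $\xi-\eta$ dominant. Suppose that $\vartheta$ is trivial on the intersections of $J$ with the three groups
$$H_+=U_B\cap G_{x+\xi,n},\qquad H_0=T\cap G_{x,n},\qquad H_-=U_B^-\cap G_{x+\eta,n}.$$
Then $e_{x,n}\varpi^{\xi-\eta}e_{x,n}$ is non-zero on $\ind_J^G\vartheta$.
\end{lemma}

\begin{proof}
By (B1) and (B2),
$$\varpi^{-\xi}e_{x,n}\varpi^{\xi-\eta}e_{x,n}\varpi^{\eta}=e_{x+\xi,n}\,e_{x+\eta,n}=e_{H_+}e_{H_0}e_{H_-}.$$
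The extension of $\vartheta$ by zero is a matrix coefficient of $\ind_J^G\vartheta$. An element of $H_+H_0H_-$ lies in $J$ only if its three factors do. So this matrix coefficient takes only the values $0$ and $1$ on $H_+H_0H_-$, and it equals $1$ near the identity. Its integral against $e_{H_+}e_{H_0}e_{H_-}$ is therefore positive.
\end{proof}

For part (1) we need an analog of a tridiagonal matrix with irreducible characteristic polynomial.

\begin{lemma}[\S\ref{ssec:tri}]\label{lem:tri}
There is an $F$-linear form $X$ on $\fg$ such that
\begin{enumerate}
\item $X$ vanishes on the root space of every root whose height has absolute value at least $2$;
\item $X$ is non-zero on $\Lie U$ for the unipotent radical $U$ of every proper parabolic $F$-subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
In each part it suffices to prove the assertion for $\ind_J^G\vartheta$, for one cuspidal pair. One of its finitely many irreducible summands then works for infinitely many $n$.

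(1) Scale the form $X$ of Lemma \ref{lem:tri} so that $X(\fg(\cO))\subset\cO$. Since $G_x$ is compact, there is $l>0$ such that
$$X\bigl(\Ad(k)\fu(\cO)\bigr)\not\subset\varpi^l\cO$$
for all $k\in G_x$ and for the nilradical $\fu$ of every proper standard parabolic subgroup. Let $\psi$ be a character of $F$ that is trivial on $\cO$ but not on $\varpi^{-1}\cO$. Put $J=G_{x,l}$. Using the isomorphism $G_{x,l}/G_{x,2l}\cong\varpi^l\fg(\cO)/\varpi^{2l}\fg(\cO)$, define $\vartheta$ by $Y\mapsto\psi(\varpi^{-2l}X(Y))$. Every parabolic subgroup is $G_x$-conjugate to a standard one, so $(J,\vartheta)$ is a cuspidal pair.

For even $t>0$ take $n=t+2l$, $\xi=t\rho^\vee$ and $\eta=-t\rho^\vee$. For a simple root $\alpha$, the corresponding factors of $H_\pm$ are $U_{\pm\alpha}(2l)$. These groups and $H_0$ lie in $G_{x,2l}\subset\ker\vartheta$. The intersections of $J$ with the remaining root groups lie in $\ker\vartheta$ by Lemma \ref{lem:tri}(1). So Lemma \ref{lem:nonzero} applies, with $\xi-\eta=2(n-2l)\rho^\vee$.

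(2) We use the simple supercuspidal representations of Gross and Reeder \cite{GR}. Let $\theta$ be the highest root, and let $J<G(\cO)$ be the inverse image of $U_B^-$ over the residue field. The simple affine root groups of $J$ are $U_\theta(1)$ and $U_{-\beta}(0)$, $\beta\in\Delta$. Let $\vartheta$ be an affine generic character of $J$. It is non-trivial on each of these groups. It is trivial on $J\cap T$, on $U_\theta(2)$, on $U_{-\beta}(1)$ for $\beta\in\Delta$, and on the intersection of $J$ with every other root group.

Every parabolic subgroup is $J$-conjugate to a semistandard one. The roots $\theta$ and $-\beta$, $\beta\in\Delta$, span $\fa^*$ and satisfy a linear relation with positive coefficients. So one of them occurs in the unipotent radical of any proper semistandard parabolic subgroup. Thus $(J,\vartheta)$ is a cuspidal pair.

For $t>0$ divisible by $2N$, take $n=t+2$, $\eta=-t\rho^\vee$ and $\xi=\eta+th\,\omega_\alpha$. For $\beta\in\Delta$, the factor of $H_-$ at $-\beta$ is $U_{-\beta}(2)$. Since $\theta(\omega_\alpha)=1$, we have $\theta(\xi)=-t(h-1)+th=t$. So the factor of $H_+$ at $\theta$ is $U_\theta(2)$. Lemma \ref{lem:nonzero} applies, with $\xi-\eta=h(n-2)\omega_\alpha$.
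\end{proof}

\appendix
\section{Auxiliary lemmas}\label{sec:app}

\subsection{Degrees of constant terms}\label{ssec:ct}
The argument below is a standard one for counting non-negative solutions of linear equations; compare \cite{Sta}.

\begin{proof}[Proof of Lemma \ref{lem:ct}]
Implied constants depend only on the Gram matrix.

\emph{Step 1. A formal series.}
Let $E:\R^{p+q}\to\Lambda\otimes\R$ be the linear map that sends the standard basis to $\nu_1,\dots,\nu_p,\gamma_1,\dots,\gamma_q$. For $\eta\in\Lambda$ put
$$S_\eta=\{s\in\Z_{\geq0}^{p+q}\mid Es=-\eta\},\qquad F_\eta(Y)=\sum_{s\in S_\eta}Y^s.$$
The cone $\{s\geq0\mid Es=0\}$ is rational and is determined by the Gram matrix. Choose non-zero integral generators $g_1,\dots,g_e$ for it. For $\Sigma\subset\{1,\dots,e\}$ put $g_\Sigma=\sum_{i\in\Sigma}g_i$, and let $g$ be the sum of all the $g_i$. We claim that $F_\eta(Y)\prod_i(1-Y^{g_i})$ is a polynomial of degree $O(|\eta|+1)$.

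The coefficient of $Y^s$ in this product is zero unless $s\in S_\eta$. For $s\in S_\eta$ it equals
\begin{equation}\label{eq:alt}
\sum_{\Sigma:\ g_\Sigma\leq s}(-1)^{|\Sigma|},
\end{equation}
where the inequality is coordinatewise. By the Minkowski--Weyl theorem, $s=s^0+\sum_i\tau_ig_i$, where $\tau_i\geq0$ and $s^0$ is a convex combination of vertices of the polyhedron $\{s\geq0\mid Es=-\eta\}$. The non-zero coordinates of a vertex correspond to linearly independent vectors, so $|s^0|=O(|\eta|)$.

Thus, if $|s|$ exceeds a suitable multiple of $|\eta|+1$, then some $\tau_i$ is at least the largest coordinate of $g$. In that case $s\geq g$ in every coordinate where $g_i$ is non-zero. The condition $g_\Sigma\leq s$ is then unaffected by adding $i$ to $\Sigma$ or removing it. So \eqref{eq:alt} vanishes, which proves the claim.

\emph{Step 2. The case where all $|b_l|<1$.}
Let $I(z)$ be the series in the lemma. The product $RA$ is a combination of terms $z^k\chi(\eta)$ with $k\leq D$ and $|\eta|\leq2D$. Expanding the denominators shows that such a term contributes
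$$z^kF_\eta(c_1z,\dots,c_pz,b_1,\dots,b_q)$$
to $I(z)$. The sum defining each coefficient converges absolutely.

Under this substitution, each factor $1-Y^{g_i}$ becomes either a non-zero constant or, if $g_i$ involves one of the first $p$ variables, a polynomial in $z$ with constant term $1$. Let $H(z)$ be the product of the factors of the second kind. It does not depend on $\eta$. By Step 1, $H(z)I(z)$ is a polynomial of degree at most $\kappa D$, with $\kappa=O(1)$.

\emph{Step 3. The general case.}
For $0<t<1$, replace each $b_l$ by $tb_l$, and denote the resulting series and polynomial by $I_t$ and $H_t$. For $|\zeta|\leq1$ we have $|1-\zeta|\leq2|1-t\zeta|$. So the modified density is bounded by $2^q|\mu|$. It tends to $\mu$ almost everywhere as $t\to1$, because the $\gamma_l$ are non-zero. By dominated convergence, $I_t\to I$ coefficientwise. The polynomials $H_t$ tend to a polynomial $H$ with $H(0)=1$. Hence $HI$ is a polynomial of degree at most $\kappa D$.
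\end{proof}

\subsection{Elliptic tridiagonal linear forms}\label{ssec:tri}
The construction is modeled on Kostant's Jacobi elements \cite{Kos}. We work in $\fg^*$ so that it applies in every characteristic.

\begin{proof}[Proof of Lemma \ref{lem:tri}]
We work over a separable closure $F_s$ and keep track of rationality. Let $S$ be an anisotropic maximal $F$-torus, for example an unramified torus of Coxeter type. Since $G$ is simply connected, $H_\beta:=d\beta^\vee(1)\in\Lie S$ is non-zero for every root $\beta$ of $S$. As $F$ is infinite, there is an $F$-rational linear form $X$ on $\Lie S$ with $X(H_\beta)\neq0$ for all $\beta$. Extend it by zero on the root spaces of $S$. The extension is $F$-rational and $S$-invariant.

Let $B'=SU'$ and $B''=SU''$ be any pair of opposite Borel subgroups containing $S$. Write $u\in U'$ as a product of root elements with coordinates $c_\beta$, and let $E_{-\beta}$ be Chevalley basis vectors. By $S$-equivariance,
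\begin{equation}\label{eq:tri}
X(\Ad(u)E_{-\beta})=\pm X(H_\beta)c_\beta+p_\beta,
\end{equation}
where $p_\beta$ is a polynomial without constant term in the coordinates of smaller height. Hence $u\mapsto(X\circ\Ad(u))|_{\Lie U''}$ is a bijection $U'\to(\Lie U'')^*$. It is equivariant for the image $S_{\rm ad}$ of $S$ in the adjoint group.

\emph{Step 1. Property (2).}
Suppose that $X$ vanishes on the nilradical of a parabolic subgroup $P$. By the Bruhat decomposition, $P=uP_1u^{-1}$ with $P_1\supset S$ and $u\in U'$, where $c_\beta\neq0$ only if $-\beta$ occurs in the nilradical of $P_1$. If $u\neq1$, then \eqref{eq:tri}, for $\beta$ of least height with $c_\beta\neq0$, gives a contradiction. So $P\supset S$. Since $S$ is anisotropic, $P$ cannot be both proper and defined over $F$.

\emph{Step 2. Adapted Borel subgroups.}
Call a Borel subgroup $B_1$ \emph{adapted} if $X$ vanishes on all its root spaces of height at least $2$ and on none of its simple root spaces. This does not depend on the choice of a maximal torus in $B_1$.

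Let $B_1$ be adapted, and choose that torus in $B_1\cap B'$. Since $X$ vanishes on $\Lie U'$, no simple root of $B_1$ is a root of $B'$. So $B_1$ is opposite to $B'$. This holds for every Borel subgroup containing $S$, and in particular for $B''$.

Thus $B_1=uB''u^{-1}$ for a unique $u\in U'$. Such a conjugate is adapted exactly when $(X\circ\Ad(u))|_{\Lie U''}$ is non-zero on each simple root space and zero on the other root spaces. These forms make up one free orbit of $S_{\rm ad}(F_s)$. By the bijection above, the adapted Borel subgroups form a principal homogeneous set under $S_{\rm ad}(F_s)$. This set is Galois-stable.

\emph{Step 3. Rationality.}
An adapted $B_1$ therefore defines a Galois cocycle with values in $S_{\rm ad}(F_s)$. Twist the $F$-structure of $G$ by this cocycle. The torus $S$ keeps its $F$-structure, $X$ remains rational, and $B_1$ becomes rational. The twisted group is a quasi-split inner form of the split group $G$, so it is isomorphic to $G$. We may thus assume that $B_1$ is defined over $F$. Step 1 still applies.

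\emph{Step 4. Property (1).}
The closure of the $S$-orbit of $B_1=uB''u^{-1}$ contains $B''$, which is opposite to $B_1$. So $sB_1s^{-1}$ is opposite to $B_1$ for all $s$ in a non-empty Zariski open subset of $S$. Since $S(F)$ is Zariski dense in $S$, we can take $s\in S(F)$. Then $B_1$ and $sB_1s^{-1}$ are opposite, rational and adapted. Conjugating this pair to $(B,B^-)$ by an element of $G(F)$ carries $X$ to a form with both properties.
\end{proof}

\begin{thebibliography}{GLMS}

\bibitem[AGKS]{AGKS} A. Aizenbud, D. Gourevitch, D. Kazhdan and E. Sayag, \emph{Effective results in representation theory of reductive groups over local fields}, arXiv:2611.04659.

\bibitem[BCM]{BCM} D. Barbasch, D. Ciubotaru and A. Moy, \emph{An Euler--Poincar\'e formula for a depth zero Bernstein projector}, Represent. Theory \textbf{23} (2019).

\bibitem[Ber]{Ber} J. Bernstein, \emph{All reductive $p$-adic groups are tame}, Funct. Anal. Appl. \textbf{8} (1974).

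\bibitem[BZ]{BZ} J. Bernstein and A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977).

\bibitem[BKV]{BKV} R. Bezrukavnikov, D. Kazhdan and Y. Varshavsky, \emph{On the depth $r$ Bernstein projector}, Selecta Math. \textbf{22} (2016).

\bibitem[BT]{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES \textbf{41} (1972).

\bibitem[FL]{FL} T. Finis and E. Lapid, \emph{On the analytic properties of intertwining operators II: local degree bounds and limit multiplicities}, arXiv:1705.08191.

\bibitem[FLM]{FLM} T. Finis, E. Lapid and W. M\"uller, \emph{On the degrees of matrix coefficients of intertwining operators}, Pacific J. Math. \textbf{260} (2012).

\bibitem[FS]{FS} J. Flikkema and M. Solleveld, \emph{Intertwining operators for representations of covering groups of reductive $p$-adic groups}, arXiv:2502.18128.

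\bibitem[GLMS]{GLMS} I. Glazer, E. Lapid, Z. Mao and M. Shusterman, \emph{Linear support bounds for supercuspidal matrix coefficients of $p$-adic groups}, arXiv:2611.27688.

\bibitem[GR]{GR} B. Gross and M. Reeder, \emph{Arithmetic invariants of discrete Langlands parameters}, Duke Math. J. \textbf{154} (2010).

\bibitem[Hei]{Hei} V. Heiermann, \emph{Op\'erateurs d'entrelacement et alg\`ebres de Hecke avec param\`etres d'un groupe r\'eductif $p$-adique: le cas des groupes classiques}, Selecta Math. \textbf{17} (2011).

\bibitem[KP]{KP} T. Kaletha and G. Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge University Press, 2023.

\bibitem[Kos]{Kos} B. Kostant, \emph{The solution to a generalized Toda lattice and representation theory}, Adv. Math. \textbf{34} (1979).

\bibitem[Ren]{Ren} D. Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours Sp\'ecialis\'es 17, Soc. Math. France, 2010.

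\bibitem[Sil]{Sil} A. Silberger, \emph{Special representations of reductive $p$-adic groups are not integrable}, Ann. of Math. \textbf{111} (1980).

\bibitem[Sol]{Sol} M. Solleveld, \emph{Standard modules and intertwining operators for reductive $p$-adic groups}, arXiv:2512.18685.

\bibitem[Sta]{Sta} R. Stanley, \emph{Linear Diophantine equations and local cohomology}, Invent. Math. \textbf{68} (1982).

\bibitem[Wal]{Wal} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003).

\end{thebibliography}
\end{document}
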